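# Shallow water waves over an arbitrary smooth bottom: a second order one-way equation and its accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single KdV-type equation is derived to second order in the wave amplitude, the dispersion and the bottom amplitude, all three being of size $\varepsilon$. The bottom is any smooth bounded profile and may vary on the scale of the wavelength. The equation contains one integral term, which describes double scattering. We prove that it reproduces bounded solutions of the Euler equations with error $O(\varepsilon^2)$ for times of order $1/\varepsilon$, on every half-line that travels with the wave. Earlier KdV-type approximations for such bottoms have errors $O(\varepsilon)$ or larger. For a bump, a well or a step the integral term may be omitted. We also prove that for general bottoms no local equation attains this accuracy.

## I. Introduction

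The Korteweg–de Vries (KdV) equation is the first order model of long waves over a flat bottom. Its second order extension, KdV2, is due to Marchant and Smyth [1], and Wright [2] justified second order corrections to KdV rigorously. Slowly varying depth was treated by Kakutani [3] and Johnson [4], and rigorously by Israwi [5].

Karczewska, Rozmej and Infeld [6] proposed a second order equation for a bottom that need not vary slowly. Burde [7] showed that its derivation was inconsistent. Karczewska and Rozmej [8] then re-examined the problem. For three small parameters of equal order they obtained a single equation only at first order, and only for a piecewise linear bottom.

The closest rigorous results are also of first order. Iguchi [9] justified a coupled KdV-like system for capillary-gravity waves over fairly general bottoms. Chazel [10] obtained an $O(\varepsilon)$ error at times $1/\varepsilon$ for decaying bottoms, and expressed the first order reflected wave as an integral along characteristics. For random bottoms, Mei and Li [11] and Garnier, Muñoz Grajales and Nachbin [12] found KdV equations with an integral term determined by the statistics of the bottom. Our integral term is the counterpart of theirs for an individual bottom.

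In this paper we obtain the second order equation for an arbitrary smooth bottom and prove an $O(\varepsilon^2)$ error bound. The obstruction met in [8] is avoided by taking as the unknown the elevation minus the reflected wave. The estimates use one-sided moving weights, an idea that goes back to Kato [13] and to Pego and Weinstein [14].

Section II fixes the problem and the assumptions. The equation is derived in Section III and justified in Section IV. Section V examines when the integral term is needed.

## II. Problem setting

We use the non-dimensional variables of [6]. There $\alpha$ is the relative wave amplitude, $\beta$ the squared ratio of depth to wavelength, and $\delta$ the relative bottom amplitude. Fixed ratios $\alpha/\beta$ and $\delta/\beta$ can be absorbed into the unknowns and the bottom function $h$, so we put $\alpha=\beta=\delta=\varepsilon$. Subscripts denote derivatives, for example $u_{3x}=\partial_x^3u$.

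The potential satisfies
$$
\varepsilon\phi_{2x}+\phi_{2z}=0\quad(\varepsilon h<z<1+\varepsilon\eta),\qquad 
\phi_z=\varepsilon^2h_x\phi_x\quad(z=\varepsilon h). \tag{1}
$$
Let $\psi$ be the surface value of $\phi$ and $v=\psi_x$. The kinematic and dynamic conditions read
$$
\eta_t+F_x=0,\qquad v_t+B_x=0, \tag{2}
$$
$$
F=\int_{\varepsilon h}^{1+\varepsilon\eta}\phi_x\,dz,\qquad 
B=\eta+\frac\varepsilon2v^2-\frac{\varepsilon^2(\eta_t+\varepsilon\eta_xv)^2}{2(1+\varepsilon^3\eta_x^2)} .
$$

Fix $a\in(0,1]$ and put $y=x-t$, $\omega(y)=(1+e^{-2ay})^{-1}$. We use the norms
$$
\|f\|_{n,b}=\|e^{by}f\|_{H^n},\qquad |f|_n^2=\sum_{j\le n}\int\omega\,(\partial_x^jf)^2dx .
$$
Note that $|f|_n\le C\min(\|f\|_{n,0},\|f\|_{n,a})$. Throughout, $\varepsilon$ is small and all bounds are uniform in $\varepsilon$. The bottom and the initial data $\eta_0,v_0$ may depend on $\varepsilon$, subject to two assumptions.

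**(A1)** The function $h$ and each of its derivatives are bounded.

**(A2)** The functions $\eta_0$, $v_0$ and $(\eta_0-v_0)/\varepsilon$ are bounded in $\|\cdot\|_{n,0}$ and $\|\cdot\|_{n,a}$ for every $n$.

Thus the wave moves mainly to the right and decays exponentially in front, as a soliton does.

We quote one existence theorem, from [15] and [16, Theorem 4.16]. Its depth and Rayleigh–Taylor conditions hold automatically for small parameters.

**(E)** Suppose that (A2) holds and $\varepsilon h=\gamma h_1$, where $\gamma\ge\varepsilon$ is small and $h_1$ is bounded in every $H^n$. Then for each $n$ there is $T_n>0$ such that (1)–(2) has a solution on $[0,T_n/\gamma]$ with $(\eta,v)$ bounded in $H^n$.

## III. Derivation of the one-way equation

### A. The Boussinesq system

For any pair $(\eta,v)$ define the residuals
$$
\begin{aligned}
R_1&=\eta_t+\Big\{v+\varepsilon\big[(\eta-h)v+\tfrac13v_{2x}\big]+\varepsilon^2\big[((\eta-h)v_x)_x-\tfrac12h_{2x}v+\tfrac2{15}v_{4x}\big]\Big\}_x,\\
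R_2&=v_t+\big\{\eta+\tfrac\varepsilon2v^2-\tfrac{\varepsilon^2}2v_x^2\big\}_x .
\end{aligned}\tag{3}
$$
The following argument is standard [16]. We give it because $h$ need not decay.

**Lemma 1.** *If a solution of (1)–(2) is bounded in $H^{m+14}$, then $R_1,R_2=O(\varepsilon^3)$ in $H^m$.*

*Proof.* Set
$$
\begin{aligned}
\phi^*&=f-\tfrac\varepsilon2z^2f_{2x}+\varepsilon^2z(hf_x)_x+\tfrac{\varepsilon^2}{24}z^4f_{4x},\\
f&=\psi+\tfrac\varepsilon2v_x+\varepsilon^2\big[\tfrac5{24}v_{3x}+\eta v_x-(hv)_x\big].
\end{aligned}
$$
By substitution, $\phi^*$ satisfies both equations (1), and equals $\psi$ at the surface, up to $O(\varepsilon^3)$. Subtract the surface defect, a function of $x$ alone, from $\phi^*$. Then $\Theta=\phi-\phi^*$ vanishes at the surface. It satisfies (1) with sources that contain at most nine derivatives of $\eta,v$ and are $O(\varepsilon^3)$ in $H_x^{m+3}$.

Flatten the domain by $z=\varepsilon h+(1+\varepsilon\eta-\varepsilon h)s$, $0<s<1$. The problem takes divergence form in $\nabla_\varepsilon=(\sqrt\varepsilon\,\partial_x,\partial_s)$. Its matrix is uniformly positive, with bounded $x$-derivatives up to order $m+3$. Differentiate $j$ times in $x$ and test with $\partial_x^j\Theta$. The Poincaré and trace inequalities in $s$ give, by induction on $j\le m+3$,
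$$
\|\partial_x^j\Theta\|_{L^2}+\|\nabla_\varepsilon\partial_x^j\Theta\|_{L^2}\le C\varepsilon^3 .
$$
Hence, up to $O(\varepsilon^3)$ in $H^{m+2}$,
$$
F=(1+\varepsilon\eta-\varepsilon h)f_x-\tfrac\varepsilon6(1+3\varepsilon\eta)f_{3x}+\tfrac{\varepsilon^2}2(hf_x)_{2x}+\tfrac{\varepsilon^2}{120}f_{5x}.
$$
Inserting $f$ gives the flux in $R_1$. In particular $\eta_t=-v_x+O(\varepsilon)$, which reduces $B$ to the flux in $R_2$. ∎

### B. The reflected wave

We write $f=O_w(\mu)$ if $\|f\|_{n,b}\le C_{n,b}\,\mu$ for all $n$ and all $0<b\le a$, uniformly on the time interval considered. These bounds survive differentiation in $x$ and multiplication by derivatives of $h$. They also multiply, since $\|fg\|_{n,b}\le C\|f\|_{n,b/2}\|g\|_{n,b/2}$ for $n\ge1$.

For $g(x)$ bounded with all its derivatives, define
$$
K_gu(x)=\frac14\int_0^\infty g(x+\tau)\,u(x+2\tau)\,d\tau,\qquad \rho=K_{h_x}u. \tag{4}
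$$
Because $\|u(\cdot+2\tau)\|_{n,b}=e^{-2b\tau}\|u\|_{n,b}$, the operator $K_g$ preserves $O_w$ bounds.

Let $D=\partial_t+\partial_x$. Differentiation under the integral and integration by parts give
$$
DK_gu=K_{g_x}u+K_gDu,\qquad K_{g_x}u+2K_gu_x=-\tfrac14gu. \tag{5}
$$
Suppose that $u=O_w(1)$ satisfies
$$
Du+\varepsilon A_1+\varepsilon^2A_2=O_w(\varepsilon^3), \tag{6}
$$
with $A_1,A_2=O_w(1)$ to be chosen. Then (5) yields
$$
\rho_t-\rho_x=\tfrac14h_xu+O_w(\varepsilon). \tag{7}
$$
So $\varepsilon\rho$ is the left-moving wave that $u$ generates at the bottom slope.

### C. Reduction to one equation

Take the trial functions
$$
\eta^*=u+\varepsilon\rho,\qquad v^*=u+\varepsilon(V_1-\rho)+\varepsilon^2V_2,\qquad 
V_1[u]=-\tfrac14u^2-\tfrac16u_{2x}+\tfrac12hu, \tag{8}
$$
and let $R_\pm=R_1\pm R_2$ be their residuals. We have
$$
DV_1=\tfrac12h_xu+\varepsilon\big[\tfrac12(u-h)A_1+\tfrac16(A_1)_{2x}\big]+O_w(\varepsilon^2).
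$$
By this and (7), the coefficient of $\varepsilon$ in $R_-$ is
$$
\big(2V_1+\tfrac12u^2-hu+\tfrac13u_{2x}\big)_x=0 .
$$
The coefficient of $\varepsilon$ in $R_+$ is $-2A_1+\frac12h_xu+(\frac32u^2-hu+\frac13u_{2x})_x$. It vanishes for
$$
A_1=\tfrac32uu_x+\tfrac16u_{3x}-\tfrac12hu_x-\tfrac14h_xu. \tag{9}
$$

The coefficient of $\varepsilon^2$ in $R_+$ is $-2A_2+DV_2+Z$, where
$$
\begin{aligned}
Z={}&\tfrac12(u-h)A_1+\tfrac16(A_1)_{2x}+\Big[(2u-h)V_1+\tfrac13(V_1)_{2x}+((u-h)u_x)_x\\
&-\tfrac12h_{2x}u+\tfrac2{15}u_{4x}-\tfrac12u_x^2+(h-u)\rho-\tfrac13\rho_{2x}\Big]_x .
\end{aligned}
$$
Split $Z=Z_0+Z_1+Z_2$ by degree in $h$. The part without $h$ is
$$
\begin{aligned}
Z_0&=\tfrac34u^2u_x+\tfrac34u_xu_{2x}+\tfrac13uu_{3x}+\tfrac1{36}u_{5x}
+\big[-\tfrac12u^3+\tfrac12uu_{2x}+\tfrac13u_x^2+\tfrac7{90}u_{4x}\big]_x\\
&=-\tfrac34u^2u_x+\tfrac{23}{12}u_xu_{2x}+\tfrac56uu_{3x}+\tfrac{19}{180}u_{5x}.
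\end{aligned}
$$
The linear part is
$$
\begin{aligned}
Z_1={}&-huu_x-\tfrac18h_xu^2-\tfrac16hu_{3x}-\tfrac5{24}h_xu_{2x}-\tfrac16h_{2x}u_x-\tfrac1{24}h_{3x}u\\
&+\big[\tfrac54hu^2-\tfrac23hu_{2x}-\tfrac23h_xu_x-\tfrac13h_{2x}u-u\rho-\tfrac13\rho_{2x}\big]_x\\
={}&\tfrac32huu_x-\tfrac56hu_{3x}+\Phi[h_x],
\end{aligned}
$$
where
$$
\Phi[g]=\tfrac98gu^2-\tfrac{37}{24}gu_{2x}-\tfrac76g_xu_x-\tfrac38g_{2x}u-\big[uK_gu+\tfrac13(K_gu)_{2x}\big]_x .
$$
Since $Du=O_w(\varepsilon)$, the first identity in (5) gives $\Phi[h_x]=D\Phi[h]+O_w(\varepsilon)$. All these terms can therefore be absorbed into $V_2$.

For the quadratic part we use (7) in the form $D\rho=2\rho_x+\frac14h_xu+O_w(\varepsilon)$:
$$
\begin{aligned}
Z_2&=-\tfrac14h^2u_x-\tfrac78hh_xu+(h\rho)_x\\
&=-\tfrac14h^2u_x+\tfrac12h_x\rho+\tfrac12D(h\rho-h^2u)+O_w(\varepsilon).
\end{aligned}
$$
We now choose $V_2=-\Phi[h]-\frac12(h\rho-h^2u)$ and
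$$
A_2=\tfrac12Z_0+\tfrac34huu_x-\tfrac5{12}hu_{3x}-\tfrac18h^2u_x+\tfrac14h_x\rho. \tag{10}
$$
Both $V_2$ and $\partial_tV_2$ are $O_w(1)$. We have proved the following.

**Lemma 2.** *If $u=O_w(1)$ satisfies (6) with (9) and (10), then the pair (8) has $R_+=O_w(\varepsilon^3)$ and $R_-=O_w(\varepsilon^2)$.*

With the three parameters restored, the equation $Du+\varepsilon A_1+\varepsilon^2A_2=0$ is
$$
\boxed{\begin{aligned}
&u_t+u_x+\tfrac32\alpha uu_x+\tfrac16\beta u_{3x}-\tfrac14\delta(2hu_x+h_xu)\\
&\quad-\tfrac38\alpha^2u^2u_x+\alpha\beta\big(\tfrac{23}{24}u_xu_{2x}+\tfrac5{12}uu_{3x}\big)+\tfrac{19}{360}\beta^2u_{5x}\\
&\quad+\tfrac34\alpha\delta\,huu_x-\tfrac5{12}\beta\delta\,hu_{3x}-\tfrac18\delta^2h^2u_x\\
&\quad+\tfrac1{16}\delta^2h_x(x)\int_0^\infty h_x(x+\tau)\,u(x+2\tau,t)\,d\tau=0 .
\end{aligned}}\tag{11}
$$
For $\delta=0$ this is KdV2. Its first line has the form found in [8] for piecewise linear bottoms, but here it governs $u$ rather than $\eta$.

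## IV. Solutions of the equation and their accuracy

### A. Existence

Equation (11) is determined only up to third order terms. We use this freedom to obtain a well-posed problem:
$$
Du+\varepsilon A_1+\varepsilon^2\tilde A_2=\varepsilon^3u_{6x}. \tag{12}
$$
Here $\tilde A_2$ is $A_2$ with $\rho$ replaced by $\tilde\rho$, which has an extra factor $e^{-\varepsilon\tau}$ in the integral (4).

**Lemma 3.** *Let $u_0$ be bounded in all norms $\|\cdot\|_{n,0}$ and $\|\cdot\|_{n,a}$. There is $T>0$ such that (12) has a unique solution on $[0,T/\varepsilon]$ with initial value $u_0$ that is bounded in all these norms. This solution is $O_w(1)$ and satisfies (6).*

*Proof.* In the variable $y$, equation (12) reads $u_t=\Lambda u-\varepsilon N_1-\varepsilon^2N_2$, where
$$
\Lambda=-\tfrac\varepsilon6\partial_y^3-\tfrac{19}{360}\varepsilon^2\partial_y^5+\varepsilon^3\partial_y^6,\qquad 
N_1=\tfrac32uu_y-\tfrac12hu_y-\tfrac14h_xu+\tfrac\varepsilon4h_x\tilde\rho .
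$$
Each term of $N_2$ is local and contains at most three derivatives in total. Also $\varepsilon\|\tilde\rho\|_{n,b}\le C\|u\|_{n,b}$ for $b\in\{0,a\}$.

Acting on $e^{by}u$, the operator $\Lambda$ has the symbol obtained by replacing $\partial_y$ with $i\xi-b$. If $\frac{19}{72}+15\varepsilon\le1$, its real part is at most
$$
C\varepsilon-\tfrac b2\varepsilon\xi^2+b\varepsilon^2\xi^4-\varepsilon^3\xi^6\le C\varepsilon-\tfrac12\varepsilon^3\xi^6 .
$$
The problem is thus semilinear parabolic in the intersection of the two spaces. It has a unique local solution, which continues while its norms stay finite.

For $b=0$ and $n\ge2$, the usual commutator and Moser inequalities give
$$
|\langle N_1,u\rangle_{n,b}|\le C\|u\|_{n,b}^2,\qquad \|N_2\|_{n,b}\le C\|u\|_{n+3,b}, \tag{13}
$$
where $C$ depends on $u$ only through $\|u\|_{W^{1,\infty}}$. Moreover,
$$
C\varepsilon^2\|u\|_{n,b}\|u\|_{n+3,b}\le C'\varepsilon\|u\|_{n,b}^2+\tfrac14\varepsilon^3\|\partial_y^3(e^{by}u)\|_{H^n}^2 .
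$$
Therefore $\frac d{dt}\|u\|_{n,b}^2\le C\varepsilon\|u\|_{n,b}^2$. The case $n=2$ closes and fixes $T$. Gronwall's inequality then bounds every $H^n$ norm on the same interval.

All derivatives of $u$ are now bounded, so (13) also holds for $b=a$, and the same argument bounds the weighted norms. Since $e^{by}\le1+e^{ay}$ for $0<b\le a$, we get $u=O_w(1)$. Finally, $1-e^{-\varepsilon\tau}\le\varepsilon\tau$ gives $\rho-\tilde\rho=O_w(\varepsilon)$, and (6) follows. ∎

### B. Stability in the moving frame

**Lemma 4.** *Let $(\eta,v)$ and $(\hat\eta,\hat v)$ be bounded in $H^{k+26}$ on $[0,t_*]$, where $t_*\le T/\varepsilon$, and let $\eta_t$ be bounded. Let $W=(p,q)=(\eta-\hat\eta,v-\hat v)$, and let $R(t)$ be the $|\cdot|_{k+26}$ norm of the difference of their residuals (3). If*
$$
|W(0)|_{k+26}+\int_0^{t_*}R\,dt=O(\varepsilon^2),
$$
*then $|W|_k=O(\varepsilon^2)$ on $[0,t_*]$.*

*Proof.* Put $c=\eta-h$ and $\bar v=(v+\hat v)/2$. For $j\le k+18$, the functions $P=\partial_x^jp$ and $Q=\partial_x^jq$ satisfy
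$$
P_t+(1+\varepsilon c)Q_x+\varepsilon\hat vP_x+\tfrac\varepsilon3Q_{3x}=f_1,\qquad 
Q_t+P_x+\varepsilon\bar vQ_x=f_2 .
$$
The right-hand sides collect the commutators, the $\varepsilon^2$ terms of (3) and the residuals. Hence
$$
|f_i|_m\le C\big(\varepsilon|W|_{j+m}+\varepsilon^2|W|_{j+m+5}+R\big),\qquad m=0,1 .
$$
Define
$$
e_j=\tfrac12\big[P^2+\tfrac\varepsilon3P_x^2+(1+\varepsilon c)Q^2\big],\qquad E_j=\sum_{i\le j}\int\omega e_i\,dx .
$$
Then $C^{-1}|W|_j^2\le E_j\le C|W|_{j+1}^2$. Direct calculation gives
$$
\begin{aligned}
\partial_te_j={}&-\big(PQ+\tfrac\varepsilon3PQ_{2x}\big)_x-\varepsilon c(PQ)_x-\tfrac\varepsilon2\hat v(P^2)_x-\tfrac\varepsilon2(1+\varepsilon c)\bar v(Q^2)_x\\
&+\tfrac\varepsilon2\eta_tQ^2+Pf_1+(1+\varepsilon c)Qf_2+\tfrac\varepsilon3P_x(P_t+Q_x)_x .
\end{aligned}
$$

The weight obeys $0<\omega'\le2\omega$ and $|\omega''|+|\omega'''|\le C\omega'$. Also $|P_t+Q_x|_1\le C(\varepsilon|W|_{j+6}+R)$. After multiplication by $\omega$ and integration by parts, every term except the first is therefore bounded by $C\Gamma_j$, where
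$$
\Gamma_j=\varepsilon E_j+\varepsilon^2E_{j+6}+R\sqrt{E_j}.
$$
Since $\partial_t\omega=-\omega'$, we obtain
$$
\frac d{dt}\int\omega e_j\le-\frac12\int\omega'(Q-P)^2+\frac\varepsilon3\int\omega'PQ_{2x}+C\Gamma_j .
$$
In the second integral write $Q=P+(Q-P)$:
$$
\int\omega'PQ_{2x}=-\int\omega'P_x^2+\frac12\int\omega'''P^2+\int(Q-P)(\omega'P)_{2x}.
$$
By Young's inequality, $\varepsilon/3$ times the last term is at most $\frac12\int\omega'(Q-P)^2+C\varepsilon^2|P|_2^2$. Consequently $\dot E_j\le C\Gamma_j$.

This estimate loses six derivatives but gains a factor $\varepsilon$ in doing so. To close it, set
$$
\mathcal E=\varepsilon^4+\sum_{i=0}^3\varepsilon^iE_{k+6i}.
$$
The only term that leaves this sum is $\varepsilon^5E_{k+24}$, which is $O(\varepsilon^5)$ by hypothesis. Thus $\dot{\mathcal E}\le C(\varepsilon\mathcal E+R\sqrt{\mathcal E})$, and Gronwall's inequality gives $\sqrt{\mathcal E}=O(\varepsilon^2)$. ∎

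### C. Comparison with the Euler equations

Given data satisfying (A2), put
$$
r_0=\tfrac12(\eta_0+v_0),\qquad u_0=r_0-\tfrac\varepsilon2V_1[r_0],\qquad 
\ell=\frac{\eta_0-u_0}{\varepsilon}-K_{h_x}u_0 .
$$
The function $\ell(x+t)$ is a free left-moving wave. It is a transient in the moving frame, since $\|\ell(\cdot+t)\|_{n,b}\le Ce^{-2bt}$ for $0<b\le a$.

**Theorem 1.** *Assume (A1) and (A2), and let $u$ solve (12) on $[0,T/\varepsilon]$ with initial value $u_0$. Let $k\ge1$. Let $(\eta,v)$ solve (1)–(2) with data $(\eta_0,v_0)$ and be bounded in $H^{k+40}$ on $[0,t_*]$, where $t_*\le T/\varepsilon$. Then on $[0,t_*]$*
$$
\big|\eta-u-\varepsilon\rho-\varepsilon\ell(x+t)\big|_k+\big|v-u-\varepsilon(V_1-\rho)+\varepsilon\ell(x+t)\big|_k\le C\varepsilon^2. \tag{14}
$$
*In particular, for every $L\ge0$ both errors are at most $Ce^{aL}\varepsilon^2$ at all points $x\ge t-L$.*

*If $h$ is bounded in every $H^n$, such a solution exists with $t_*=T'/\varepsilon$ for some $T'>0$.*

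*Proof.* We correct the pair (8), cut it off far behind the wave, and apply Lemma 4.

*Correction.* Let $\sigma$ solve $2(\sigma_t-\sigma_x)=-R_-$ with $\sigma(\cdot,0)=\varepsilon\ell$, that is,
$$
\sigma=\varepsilon\ell(x+t)-\frac12\int_0^tR_-(x+t-t',t')\,dt'.
$$
By Lemma 2, the integrand is at most $C\varepsilon^2e^{-2b(t-t')}$ in $\|\cdot\|_{n,b}$. Hence $\sigma=\varepsilon\ell(x+t)+O_w(\varepsilon^2)$.

Put $U=(\eta^*+\sigma,\,v^*-\sigma)$. The added terms cancel $R_-$ and do not change the leading part $D(\eta+v)$ of $R_+$. Every other new term in the residuals contains both a factor $\varepsilon$ and $\sigma$ or one of its $x$-derivatives. The residuals of $U$ are therefore bounded in every norm $\|\cdot\|_{n,a}$ by
$$
C(\varepsilon^3+\varepsilon^2e^{-at}). \tag{15}
$$
At $t=0$ the first component of $U$ equals $\eta_0$. The sum of its components is $2u_0+\varepsilon V_1[u_0]+\varepsilon^2V_2=2r_0+O_w(\varepsilon^2)$. So $U(0)=(\eta_0,v_0)+O_w(\varepsilon^2)$.

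*Cut-off.* Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
$$
Y=\frac4a\ln\frac1\varepsilon,\qquad \hat U=\chi(y+Y)\,U .
$$
We have $U=(u,u)+O_w(\varepsilon)$, and $e^{-ay/4}\le1/\varepsilon$ on the support of $\hat U$. Hence $\hat U$ is bounded in every $H^n$.

The difference $U-\hat U$ and the difference of the corresponding residuals are $O_w(1)$ and are supported in $y\le1-Y$. Any such function satisfies
$$
\|f\|_{n,a}\le Ce^{-3aY/4}\|f\|_{n,a/4}\le C\varepsilon^3 .
$$
Thus (15) holds for $\hat U$ as well.

*Comparison.* By Lemma 1 and (15), the residuals of $(\eta,v)$ and of $\hat U$ have time integrals $O(\varepsilon^2)$ in $|\cdot|_{k+26}$. Lemma 4 gives $|(\eta,v)-\hat U|_k=O(\varepsilon^2)$, which implies (14). The pointwise bound follows from Sobolev's inequality, because $\omega\ge\frac12e^{-2aL}$ for $y\ge-L$. The last assertion is (E) with $\gamma=\varepsilon$. ∎

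The proof uses only (6) and the bounds of Lemma 3. Any other regularization of (11) with these properties has the same accuracy.

## V. The role of the integral term

### A. Bottom in the form of a bump, a well or a step

**Corollary.** *If $h_x$ is bounded in every $H^n$, Theorem 1 remains true when the integral term is deleted from (12).*

*Proof.* The bounds of Lemma 3 are unaffected. The only change in Lemma 2 is an additional term $\frac12\varepsilon^2h_x\rho$ in $R_+$. By Lemma 4 it suffices to show that $\int|h_x\rho|_n\,dt\le C$.

Set
$$
G(t)=\sup_y\,e^{-a|y|/8}\sum_{j=1}^{n+1}|\partial^jh(y+t)| .
$$
All derivatives of $u$ are $O(e^{-ay/2})$, and $\omega^{1/2}e^{-ay/2}\le e^{-a|y|/2}$. Therefore
$$
|h_x\rho|_n\le C\int_0^\infty e^{-a\tau}G(t)\,G(t+\tau)\,d\tau .
$$
Sobolev's inequality gives $G(t)^2\le C\sum_{j=1}^{n+2}\int e^{-a|y|/4}|\partial^jh(y+t)|^2dy$. So $\int G^2dt\le C$, and the Cauchy–Schwarz inequality completes the proof. ∎

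For these bottoms the evolution equation is local. The reflected wave $\varepsilon\rho$ must still be added to recover the elevation.

### B. Limits of local equations

Call an equation *local* if it has the form $Dw=\varepsilon\mathcal P$, where $\mathcal P$ is a polynomial in $w,\dots,w_{mx}$ without constant term. Its coefficients may depend on $x,t,\varepsilon$, but must be bounded with all their $x$-derivatives. The equation of [6] is of this kind. We consider solutions that are bounded with all their $x$-derivatives.

Take $\eta_0=v_0=f_0$, where $f_0\ge0$ is smooth, nonzero and supported in $[0,1]$. Write $r=(\eta+v)/2$ for the right-moving component of the Euler solution.

**Theorem 2.** *Let $w$ be such a solution of any local equation, with $w(\cdot,0)=f_0$.*

*(i) Let $h$ be a fixed function lying in every $H^n$ and strictly monotone on $[t,t+\frac12]$, for a fixed $t>1$. Then $|\eta-w|\ge c\,\varepsilon$ at time $t$ and position $x=t$.*

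*(ii) Let $\frac13<\theta<1$ and $h(x)=\zeta(\varepsilon^{1-\theta}x)\cos x$, where $\zeta\in C_c^\infty$ equals $1$ on $[0,2]$. Then $|r-w|\ge c\,\varepsilon^{1+\theta}$ at $x=t=\varepsilon^{\theta-1}$.*

*Here $c>0$. In both cases the Euler solution exists up to the stated time and satisfies (14).*

*Proof.* Existence in (i) follows from (E) with $\gamma=\varepsilon$. In (ii), assumption (A1) holds and $\|h\|_{H^n}\le C_n\varepsilon^{(\theta-1)/2}$. So (E) applies with $\gamma=\varepsilon^{(1+\theta)/2}$, and $1/\gamma\gg\varepsilon^{\theta-1}$ because $\theta>\frac13$. Theorem 1 therefore applies in both cases.

Next suppose that $Dw=\varepsilon\mathcal P+\mu g$, where all $x$-derivatives of $g$ are bounded on the line $x=t$. Suppose also that all $x$-derivatives of $w$ vanish at $x=t=0$. Let $m_j(t)$ be the maximum of $|w|,\dots,|w_{jx}|$ on this line up to time $t$. Integration along the line gives $m_j\le C_j(\varepsilon t\,m_{j+m}+\mu t)$. Iterating, for $\varepsilon t\le1$ and every $N$,
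$$
m_j(t)\le C_{j,N}\big((\varepsilon t)^N+\mu t\big). \tag{16}
$$
With $\mu=0$, this shows that $w(t,t)$ is smaller than every power of $\varepsilon$ in both cases. With $\mu=\varepsilon^2$, it shows that $u$ and its derivatives are $O(\varepsilon^2t)$ on the line up to the stated time $t$.

Integration of (6) gives $u=f_0(x-t)+O_w(\varepsilon+\varepsilon t)$, so
$$
\rho(t,t)=\frac14\int_0^{1/2}h_x(t+\tau)f_0(2\tau)\,d\tau+O(\varepsilon+\varepsilon t). \tag{17}
$$

In case (i), $\ell$ vanishes on $[1,\infty)$. Hence (14) gives $\eta(t,t)=\varepsilon\rho(t,t)+O(\varepsilon^2)$, and the integral in (17) is nonzero.

In case (ii), (14) gives $r=u+\frac\varepsilon2V_1+O(\varepsilon^2)=u+O(\varepsilon^2)$ on the line. Integrate (6) along it. By (16), the local terms contribute $O(\varepsilon^3t^2)$. By (17) and the identity $2\sin t'\sin(t'+\tau)=\cos\tau-\cos(2t'+\tau)$, the integral term then gives
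$$
r(t,t)=-\frac{\varepsilon^2t}{32}\int_0^{1/2}f_0(2\tau)\cos\tau\,d\tau+O(\varepsilon^2+\varepsilon^3t^2).
$$
The last integral is positive. At $t=\varepsilon^{\theta-1}$ the first term has size $\varepsilon^{1+\theta}$, while the remainder is $O(\varepsilon^2+\varepsilon^{1+2\theta})$. ∎

To summarize, equation (11) describes right-moving waves over an arbitrary smooth bottom with error $O(\varepsilon^2)$ on the KdV time scale, and no local equation does so for all bottoms. The result has two limitations. Unlike the first order bounds of [9, 10], estimate (14) does not control the wake far behind the wave. Also, for bottoms that do not decay, such as a step or an infinite periodic bed, the existence of a bounded Euler solution is a hypothesis of Theorem 1 and is not proved here.

## References

[1] T. R. Marchant and N. F. Smyth, J. Fluid Mech. **221**, 263 (1990).

[2] J. D. Wright, SIAM J. Math. Anal. **37**, 1161 (2005); arXiv:math/0406403.

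[3] T. Kakutani, J. Phys. Soc. Japan **30**, 272 (1971).

[4] R. S. Johnson, Proc. Cambridge Philos. Soc. **73**, 183 (1973).

[5] S. Israwi, ESAIM Math. Model. Numer. Anal. **44**, 347 (2010).

[6] A. Karczewska, P. Rozmej and E. Infeld, Phys. Rev. E **90**, 012907 (2014).

[7] G. I. Burde, Phys. Rev. E **101**, 036201 (2020).

[8] A. Karczewska and P. Rozmej, *What kinds of KdV-type equations are allowed by an uneven bottom*, arXiv:1903.04890; see also arXiv:2007.01267.

[9] T. Iguchi, Comm. Partial Differential Equations **32**, 37 (2007).

[10] F. Chazel, Eur. J. Mech. B Fluids **28**, 234 (2009); arXiv:0712.3187.

[11] C. C. Mei and Y. Li, Phys. Rev. E **70**, 016302 (2004).

[12] J. Garnier, J. C. Muñoz Grajales and A. Nachbin, Multiscale Model. Simul. **6**, 995 (2007).

[13] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[14] R. L. Pego and M. I. Weinstein, Comm. Math. Phys. **164**, 305 (1994).

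[15] B. Alvarez-Samaniego and D. Lannes, Invent. Math. **171**, 485 (2008).

[16] D. Lannes, *The Water Waves Problem: Mathematical Analysis and Asymptotics*, American Mathematical Society, Providence (2013).
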